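\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exas}[thm]{Examples}

\def\kk{\Bbbk}\def\AA{\mathbb A}\def\p{\partial}
\def\fh{\mathfrak h}\def\fg{\mathfrak g}\def\fv{\mathfrak v}
\def\fw{\mathfrak w}\def\fsl{\mathfrak{sl}}\def\fgl{\mathfrak{gl}}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cD{\mathcal D}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\Frac}{Frac}
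\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Lie algebras generated by locally finite derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaidenberg proved that a solvable Lie algebra generated by locally finite derivations of the affine plane is triangulable. We drop the solvability assumption. Up to conjugation, a Lie algebra generated by locally finite derivations of the plane is triangular, or affine, or has finite codimension in the fixed subalgebra of a finite cyclic group acting on $\Lie(\Aut(\AA^2))$. We prove a similar alternative for all normal affine surfaces. On an affine variety of arbitrary dimension $n$, we show that a Lie algebra generated by locally finite derivations is weakly locally finite if and only if it has no subquotient isomorphic to $\fsl_2^{\oplus n}$. The exponent $n$ is optimal.
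\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Let $X$ be an irreducible affine variety, and set $A=\cO(X)$, $K=\Frac A$ and $\VF(X)=\Der A$. A Lie subalgebra $\fh\subset\VF(X)$, or a single derivation, is \emph{locally finite} if $A$ is a union of finite-dimensional invariant subspaces. A locally finite subalgebra is finite-dimensional. We call $\fh$ \emph{weakly locally finite} if all its finitely generated subalgebras are locally finite. An example is the Lie algebra
\[
\mathfrak j_2^+=\kk[y]\p_x\oplus\kk x\p_x\oplus\kk y\p_y\oplus\kk\p_y
\]
of triangular derivations of $\kk[x,y]$. It lies in $\Lie(\Aut(\AA^2))=\VF^{\rm c}(\AA^2)$, the Lie algebra of vector fields with constant divergence.

Arzhantsev and Zaidenberg \cite[Question~1]{AZ25} asked whether a solvable Lie algebra generated by locally finite derivations must be weakly locally finite. Zaidenberg \cite[Theorem~1.2]{Zai26} proved this for $X=\AA^2$, by showing that such an algebra is conjugate to a subalgebra of $\mathfrak j_2^+$. Belabbas \cite[Theorem~D]{Bel26} then answered the question in general. We study what happens without solvability. For the plane, the result is as follows.

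\begin{thm}\label{thm:plane}
Let $\fh\subset\VF(\AA^2)$ be a Lie subalgebra generated by locally finite derivations. Up to conjugation by $\Aut(\AA^2)$, exactly one of the following holds.
\begin{itemize}
\item[(a)] $\fh\subset\mathfrak j_2^+$.
\item[(b)] $\fh$ is one of the algebras of affine vector fields $\fsl_2$, $\fgl_2$, $\kk^2\rtimes\fsl_2$, $\kk^2\rtimes\fgl_2$.
\item[(c)] $\fh$ has finite codimension in $\VF^{\rm c}(\AA^2)^{\Gamma_{d,a}}$ for some coprime $d,a\ge1$, where
\[
\Gamma_{d,a}=\{(x,y)\mapsto(\zeta x,\zeta^ay)\mid\zeta^d=1\}.
\]
\end{itemize}
\end{thm}

Every group $\Gamma_{d,a}$ occurs in (c), and the codimension can be arbitrarily large; see Examples~\ref{exas}.

We deduce Theorem~\ref{thm:plane} from a result on arbitrary normal affine surfaces $X$. When $A^*=\kk^*$, define a Lie algebra $\fv(X)$ as follows. If the canonical class has infinite order in ${\rm Cl}(X)$, set $\fv(X)=\VF(X)$. Otherwise, some power $(\Omega^2)^{\otimes r}$, $r\ge1$, has a nowhere vanishing section $\varpi$ over $X_{\rm reg}$. The formula $L_\xi\varpi=r\dv(\xi)\varpi$ defines a divergence, independent of $r$ and $\varpi$, and we let $\fv(X)$ consist of the vector fields with constant divergence.

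\begin{thm}\label{thm:surf}
Let $X$ be a normal affine surface, and let $\fh\subset\VF(X)$ be generated by locally finite derivations. Suppose that $\fh$ is not weakly locally finite. Then $A^*=\kk^*$, the centralizer $\Gamma$ of $\fh$ in $\Aut(X)$ is a finite cyclic group acting freely outside a finite set, and $\fh$ is a subalgebra of finite codimension in $\fv(X)^\Gamma$. Moreover, $\fh$ is finitely generated, and every nonzero ideal of $\fh$ has finite codimension.
\end{thm}

This statement fails on $\AA^3$; see again Examples~\ref{exas}. In every dimension, however, solvability can be replaced by a necessary and sufficient condition on the abstract Lie algebra $\fh$. By a \emph{subquotient} we mean a quotient of a subalgebra.

\begin{thm}\label{thm:gen}
Let $\dim X=n\ge1$, and let $\fh\subset\VF(X)$ be generated by locally finite derivations. The following are equivalent.
\begin{itemize}
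\item[(i)] $\fh$ is weakly locally finite.
\item[(ii)] $\fsl_2^{\oplus n}$ is not a subquotient of $\fh$.
\item[(iii)] For some $m$, $\fsl_2^{\oplus m}$ is not a subquotient of $\fh$.
\end{itemize}
The exponent $n$ in {\rm(ii)} cannot be lowered.
\end{thm}

We now compare these theorems with earlier work. Belabbas \cite{Bel26} obtains (i) when $\fh$ has a solvable ideal of finite codimension, and also when $\fh$ consists of locally finite derivations. See \cite{CDR26} for an earlier special case and \cite{PZ26} for another proof in the solvable case. Both criteria follow from Theorem~\ref{thm:gen}; see Remarks~\ref{rems}.

Finite codimension was known for particular families of generators. Andrist and Arzhantsev \cite{AA26} study the algebra generated by $y^r\p_x$ and $x^s\p_y$, and show that it has finite codimension among the divergence-free fields exactly when $rs=2$. Kutzschebauch and Leuenberger \cite{KL13} determine the algebra generated by all locally nilpotent derivations of a Danielewski surface. On curves, there is an analogue of Theorem~\ref{thm:surf} for arbitrary infinite-dimensional subalgebras, due to Bell and Buzaglo \cite{BB23} for the line and to Buzaglo and Ingalls \cite{BI26} in general.

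Section~\ref{sec:gen} contains the proof of Theorem~\ref{thm:gen}, and Section~\ref{sec:surf} treats surfaces. There we first show that $\fh$ contains the image of a differential operator defined on a polynomial ring in one variable. We enlarge this ring to $A^\Gamma$, and then obtain finite codimension from Bernstein's finiteness theorem for holonomic modules. Theorem~\ref{thm:plane} is deduced in the last subsection, where we use \cite{Zai26} for case (a).

\section{General affine varieties}\label{sec:gen}

\subsection{The group attached to the generators}
Let $R$ be a finitely generated algebra, commutative or Lie, and let $\delta$ be a locally finite derivation of $R$. Choose a finite-dimensional $\delta$-invariant subspace $V$ generating $R$. Let $G_\delta\subset{\rm GL}(V)$ be the smallest algebraic subgroup whose Lie algebra contains $\delta|_V$. It is connected and commutative, hence divisible, and its Lie algebra contains the Jordan parts of $\delta|_V$. In any rational $G_\delta$-module, $\delta$ and $G_\delta$ have the same invariant subspaces. Applying this to the ideal of relations in the free algebra on $V$, we see that $G_\delta$ acts rationally on $R$ by automorphisms. For $R=A$ it also acts rationally on $\VF(X)\subset\Hom(V,A)$, so $\ad\delta$ is locally finite.

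Whenever a Lie algebra is generated by locally finite derivations $\delta_i$, or by $\ad$-locally finite elements $\delta_i$, we let $G$ be the group generated by the $G_{\delta_i}$. Its ideals are then its $G$-invariant subspaces. Part (a) of the next lemma goes back to Kac \cite[\S1.2]{Kac85}; for (b), cf.\ \cite[Section~3]{Bel26}.

\begin{lem}\label{lem:kac}
Let $\fh\subset\VF(X)$ be generated by locally finite derivations $\delta_i$.
\begin{itemize}
\item[(a)] The $G$-conjugates of the $\delta_i$ span $\fh$. If $\dim\fh<\infty$, then $\fh$ is locally finite.
\item[(b)] If $\fh$ is finitely generated and $J$ is an ideal of finite codimension, then $J^{(1)}=[J,J]$ has finite codimension.
\end{itemize}
\end{lem}

\begin{proof}
The span of the conjugates is an ideal containing the generators, so it equals $\fh$. By the Poincar\'e--Birkhoff--Witt theorem, if a finite-dimensional Lie algebra has a basis of elements acting locally finitely on a module, then every finitely generated submodule is finite-dimensional. This gives (a). In (b), $\fh/J$ is finitely presented, so $J/J^{(1)}$ is a finitely generated $\fh/J$-module, and the same observation applies.
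\end{proof}

We also need the fact that, over a finitely generated Lie algebra, an extension of locally finite modules is locally finite. Indeed, let $M'$ and $M/M'$ be locally finite. Any vector of $M$ lies in a finite-dimensional subspace $V$ that is invariant modulo $M'$. The generators map $V$ into $V+V'$ for a finite-dimensional submodule $V'\subset M'$, and then $V+V'$ is a submodule.

\subsection{Cones of locally finite elements}

\begin{lem}\label{lem:cone}
Let $\fg$ be an infinite-dimensional Lie algebra generated by $\ad$-locally finite elements $\delta_1,\dots,\delta_r$. Then every subspace $U\subset\fg$ of finite codimension contains a nonzero $\ad$-locally finite element.
\end{lem}

\begin{proof}
As above, the orbits $G\delta_i$ span $\fg$. So one of them, say $G\delta$, spans an infinite-dimensional space. Put $W_j=(G_{\delta_1}\cdots G_{\delta_r})^j$. The set $\kk W_j\delta$ lies in a finite-dimensional subspace, and its closure $Z_j$ is an irreducible cone. The increasing sequence $(Z_j)$ is not stationary, so $\dim Z_j\to\infty$. Thus $Z_j\cap U\ne0$ for large $j$.

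For $v\in\fg$, the span $V$ of $W_j\,\kk[\ad\delta]\,W_j^{-1}v$ is finite-dimensional. The closed conditions $(\ad\zeta)^iv\in V$, $i\ge0$, hold for $\zeta\in\kk W_j\delta$, hence for $\zeta\in Z_j$. So $Z_j$ consists of $\ad$-locally finite elements.
\end{proof}

\begin{lem}\label{lem:witt}
Let $\fh\subset\VF(X)$ be generated by finitely many locally finite derivations, and let $J$ be an ideal of finite codimension. Then the image of any Lie homomorphism $\varphi\colon J\to\kk[[t]]\p_t$ has dimension at most three.
\end{lem}

\begin{proof}
The order of vanishing at $t=0$ satisfies
\begin{equation}\label{eq:ord}
\ord[\xi,\eta]=\ord\xi+\ord\eta-1\qquad\text{if }\ord\xi\ne\ord\eta.
\end{equation}
In a finite-dimensional subalgebra of $\kk[[t]]\p_t$, the second largest order is therefore at most one, and the dimension is at most three.

Suppose that $\fw=\varphi(J)$ is infinite-dimensional. By \eqref{eq:ord}, so is every nonzero ideal of $\fw$. Let $I$ be the largest ideal of $\fh$ contained in $\ker\varphi$. Lemma~\ref{lem:cone}, applied to $\fh/I$, gives a nonzero $\ad$-locally finite $\eta\in J/I$. The span of $G\eta$ is a nonzero ideal of $\fh/I$ contained in $J/I$. By the choice of $I$, its image is a nonzero ideal of $\fw$. Hence $\fw$ contains four linearly independent $\ad$-locally finite elements.

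These generate an infinite-dimensional algebra $\fg$. By Lemma~\ref{lem:cone}, $\fg$ has a nonzero $\ad$-locally finite element $\zeta$ of order at least two. But if $0\ne\xi\in\fg$ has order greater than $\ord\zeta$, the orders of the $(\ad\zeta)^i\xi$ increase strictly by \eqref{eq:ord}. This is a contradiction.
\end{proof}

\subsection{Semisimple subquotients}

\begin{prop}\label{prop:ss}
Let $\fh\subset\VF(X)$ be infinite-dimensional and generated by finitely many locally finite derivations. Then, for every $m$, some subalgebra of finite codimension in $\fh$ maps onto a direct sum of $m$ simple finite-dimensional Lie algebras.
\end{prop}

\begin{proof}
For a subspace $U\subset\fh$, let $j_qU$ be the space of its $2$-jets at a smooth point $q$, and let $\rho(U)=\dim j_qU$ for general $q$. If $x_1,\dots,x_n$ is a transcendence basis of $K$, then $\rho(U)$ is the dimension of the $K$-span of the vectors $(\p^\alpha\xi(x_i))_{|\alpha|\le2,\,i\le n}$, $\xi\in U$.

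Among the subspaces of finite codimension, consider those with minimal $\rho$. Any two of them have the same $K$-span as their intersection, so their sum is again such a subspace. Hence there is a largest one, $L$. It is $G$-invariant, so it is an ideal. By construction,
\begin{equation}\label{eq:jets}
\text{if $U\subset L$ has finite codimension, then $j_qU=j_qL$ for general $q$.}
\end{equation}
Let $L_q\subset L$ consist of the fields vanishing at $q$, and $N_q\subset L$ of those with zero $2$-jet at $q$.

We claim that for general $q$ there are a subalgebra $M_q$ with $N_q\subset M_q\subset L$ and a surjection of $M_q$ onto a simple finite-dimensional Lie algebra $\mathfrak s_q$ that kills $N_q$. By Lemma~\ref{lem:kac}(b), the second derived algebra $L^{(2)}$ has finite codimension. So $L=L^{(2)}+L_q$ and $L_q\ne L$ for general $q$. Let $M$ be a maximal proper subalgebra of $L$ containing $L_q$. Then $N_q$ acts trivially on $L/M$. If the image of $M$ in $\fgl(L/M)$ is not solvable, we can take $M_q=M$.

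Otherwise, Lie's theorem gives an $M$-invariant line in $L/M$. Its preimage is a subalgebra, so $\dim L/M=1$. By the realization theorem \cite{GS64}, there is a homomorphism $\varphi\colon L\to\kk[[t]]\p_t$ with $M=\varphi^{-1}(t\kk[[t]]\p_t)$. We have $\dim\varphi(L)\le3$ by Lemma~\ref{lem:witt}, and $\varphi(L)^{(2)}\ne0$ because $L^{(2)}\not\subset M$. Thus $\varphi(L)\cong\fsl_2$. By \eqref{eq:ord}, its nonzero elements have orders $0,1,2$. Since $N_q$, $[L,N_q]$ and $[L,[L,N_q]]$ lie in $M$, it follows that $\varphi(N_q)=0$. We take $M_q=L$, and the claim is proved.

Using \eqref{eq:jets}, choose general points $q_1,\dots,q_m$ successively so that
\[
j_{q_i}(N_{q_1}\cap\dots\cap N_{q_{i-1}})=j_{q_i}L.
\]
Then $L\to\bigoplus_iL/N_{q_i}$ is surjective. Hence so is $\bigcap_iM_{q_i}\to\bigoplus_i\mathfrak s_{q_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Clearly (ii) implies (iii). If (i) fails, then by Lemma~\ref{lem:kac}(a) finitely many of the generators generate an infinite-dimensional subalgebra. Every simple finite-dimensional Lie algebra contains $\fsl_2$, so (iii) fails by Proposition~\ref{prop:ss}.

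Suppose that (i) holds and (ii) fails. Then a locally finite subalgebra of $\fh$ maps onto $\fsl_2^{\oplus n}$, and contains a copy of it by Levi's theorem. So ${\rm SL}_2^n$ acts on $X$ with finite kernel. Its maximal torus $T$ has dimension $n$, hence has a dense orbit, and $A^T=\kk$. Let $a\in A$ be a highest weight vector of nonzero weight. Then $a^2$ generates a nontrivial simple module with even highest weights. This module contains a nonzero $T$-invariant vector, which is not a constant. This is a contradiction.

Finally, $\fsl_2^{\oplus(n-1)}$ acts faithfully and locally finitely on the $n$-dimensional affine cone over the Segre variety $(\mathbb P^1)^{n-1}$.
\end{proof}

\begin{rems}\label{rems}
1. An algebra with a solvable ideal of finite codimension satisfies (iii). So does an algebra consisting of locally finite derivations. Indeed, for a locally finite $\delta$, the eigenvalues of $\ad\delta$ span a $\mathbb Q$-space of dimension at most $n$, since the maximal torus of $G_\delta$ acts faithfully on $X$. On the other hand, $\fsl_2^{\oplus(n+1)}$ has an element with $n+1$ adjoint eigenvalues independent over $\mathbb Q$.

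2. The implication (iii)$\Rightarrow$(i) holds for derivations of any finitely generated commutative $\kk$-algebra $R$, reduced or not. To see this, assume $\fh$ finitely generated. The associated primes of a finitely generated $G$-equivariant $R$-module are $G$-invariant, since the $G_{\delta_i}$ are divisible. Take the submodule killed by a maximal associated prime, pass to the quotient, and repeat. This gives a finite invariant filtration of $R$ whose quotients $M_i$ are torsion-free modules over domains $R/\mathfrak p_i$. Theorem~\ref{thm:gen} applies to the affine domains $\Sym_{R/\mathfrak p_i}(M_i)/{\rm torsion}$. So the $M_i$ are locally finite $\fh$-modules, and hence so is $R$.
\end{rems}

\section{Case of affine surfaces}\label{sec:surf}

In this section $X$ is a normal affine surface, and $\fh\subset\VF(X)$ is generated by locally finite derivations $\delta_i$.

\subsection{Locally nilpotent derivations}
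We recall some standard facts; see \cite{Fre17}. The kernel $A_0$ of a nonzero locally nilpotent derivation $\p$ of $A$ contains $A^*$, is algebraically closed in $A$, and is the coordinate ring of a smooth curve. For $K_0=\Frac A_0$ we have $A\otimes_{A_0}K_0=K_0[s]$ with $\p=\p_s$. We write $\deg_\p$ for the degree in $s$. The leading coefficient of an element $a\in A$ of degree $j$ is $\p^ja/j!\in A_0$. A \emph{slice} is an element $s\in A$ with $\p s=1$. If a slice exists, then $A=A_0[s]$.

\begin{lem}\label{lem:fib}
If $\fh$ preserves the kernel $A_0$ of a nonzero locally nilpotent derivation $\p$, then $\fh$ is weakly locally finite.
\end{lem}

\begin{proof}
We may assume $\fh$ finitely generated. The group $G$ acts on $K_0[s]$ and preserves $K_0$, so it preserves the filtration of $A$ by $\deg_\p$. It suffices to show that each successive quotient $M$ is a locally finite $\fh$-module. As an $A_0$-module, $M$ is isomorphic to an ideal.

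If $\fh$ kills $A_0$, then each $\delta_i$ acts on $M$ as multiplication by an element of $K_0$. By local finiteness this element is a constant.

Otherwise a connected linear algebraic group acts nontrivially on $\Spec A_0$. Then $A_0$ is $\kk[t]$ or $\kk[t^{\pm1}]$, the algebra $\fh$ acts locally finitely on $A_0$, and $M=A_0m$ is free. Each element of $G_{\delta_i}$ multiplies $m$ by a unit $ct^l$. The exponent $l$ defines a homomorphism $G_{\delta_i}\to\mathbb Z$, which vanishes by divisibility. So $\kk m$ is invariant, and $M\cong A_0\otimes\kk m$ is locally finite.
\end{proof}

\begin{lem}\label{lem:two}
Let $\p,\p'$ be nonzero locally nilpotent derivations of $A$ with different kernels.
\begin{itemize}
\item[(a)] We have $A^*=\kk^*$, $\ker\p=\kk[f]$ and $\ker\p'=\kk[g]$ for some $f,g$, and $A$ is finite over $\kk[f,g]$.
\item[(b)] No curve in $X$ is invariant under both $\p$ and $\p'$.
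\item[(c)] Let $bs^e$ and $a_js^j$ be the leading terms in $\kk(f)[s]$ of $g$ and of a nonzero $a\in A$. Then the degrees of $b,a_j\in\kk[f]$ satisfy
\begin{equation}\label{eq:norm}
0\le e\deg a_j-j\deg b\le\deg_{\p'}a.
\end{equation}
In particular, $\ker\p^N\cap\ker\p'^N$ is finite-dimensional for every $N$.
\end{itemize}
\end{lem}

\begin{proof}
The two kernels are algebraically closed in $A$ and have transcendence degree one. So their intersection is $\kk$, and $A^*=\kk^*$. Restriction to a general orbit of $\p'$ embeds the normal algebra $\ker\p$ in $\kk[t]$. Thus $\ker\p$ is a polynomial ring, and likewise $\ker\p'$. Since $e\ge1$, the ring $A\subset\kk(f)[s]$ is integral over $\kk(f)[g]$. By symmetry it is integral over $\kk(g)[f]$. Hence the characteristic polynomial of any $a\in A$ over $\kk(f,g)$ has coefficients in $\kk(f)[g]\cap\kk(g)[f]=\kk[f,g]$. This proves (a).

The ring $\kk(f)[s]$ has no nontrivial $\p$-invariant ideal. So $f$ is constant on any irreducible $\p$-invariant curve. The same holds for $g$ and $\p'$, and (b) follows from (a).

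Let $\Nm$ be the norm from $K$ to $\kk(f,g)$; this extension has degree $e$. Factoring $a$ into linear factors in $s$ over $\overline{\kk(f)}$, we see that $\Nm(a)\in\kk[f,g]$ has degree $j$ in $g$, with leading coefficient $\pm a_j^e/b^j$. By symmetry its degree in $f$ is $\deg_{\p'}a$. This gives \eqref{eq:norm}. On $\ker\p^N\cap\ker\p'^N$ the leading exponent $(j,\deg a_j)$ therefore takes finitely many values, which proves the last assertion.
\end{proof}

\begin{conv}\label{conv}
Until the end of the proof of Theorem~\ref{thm:surf}, we suppose that $\fh$ is not weakly locally finite. In particular, $\dim\fh=\infty$. We also assume that each $\delta_i$ is semisimple or locally nilpotent. This is harmless: the algebra $\widehat\fh\supset\fh$ generated by the Jordan parts of the $\delta_i$ has the same group $G$ and the same centralizer in $\Aut(X)$, and every ideal of $\fh$, including $\fh$ itself, is an ideal of $\widehat\fh$. Finite generation will be deduced from the other assertions at the end.
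\end{conv}

The \emph{rank} of a subspace of $\VF(X)$ will mean the dimension of its $K$-span. Derivations that commute with a subspace of rank two and are independent over $\kk$ are independent over $K$, as one sees by differentiating a shortest relation. So the centralizer of a subspace of rank two has dimension at most two. Since $\dim\fh=\infty$, \emph{every ideal of rank two in $\fh$ is infinite-dimensional}.

If $\p\in\fh$ is nonzero and locally nilpotent, then by Lemma~\ref{lem:fib} some $G$-conjugate $\p'$ of $\p$ has a different kernel. The ideal $I_\p$ spanned by the conjugates of $\p$ thus has rank two, and $\dim I_\p=\infty$.

\begin{lem}\label{lem:slice}
The algebra $\fh$ contains a nonzero locally nilpotent derivation without a slice.
\end{lem}

\begin{proof}
We first find a nonzero locally nilpotent $\p\in\fh$, by an argument of Flenner and Zaidenberg also used in \cite{Zai26}. If all generators are semisimple, two of them, $\delta$ and $\delta'$, do not commute. Grade $A$ by the group generated by the eigenvalues of $\delta$. Order this group so that the top component of $\delta'$ has positive degree. This component lies in $\fh$, and it is locally nilpotent because $\delta'$ is locally finite.

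Suppose now that all nonzero locally nilpotent elements of $\fh$ have slices. Then $A=\kk[x,y]$ with $\p=\p_y$. Each of these elements is proportional to $\xi_g=g_y\p_x-g_x\p_y$ for some coordinate $g$. Choose one with $e=\deg_yg\ge1$. By \eqref{eq:norm} with $a=y$, the leading coefficient of $g$ in $y$ is constant. Hence $\fh$ contains $(\ad\p_y)^{e-1}\xi_g=\xi_{cy+p(x)}$, where $c\in\kk^*$. After replacing $y$ by $y+p(x)/c$, we have $\p_x,\p_y\in\fh$.

Let $\xi_g\in\fh$, where $g$ is a coordinate of degree $l\ge2$. By Jung's theorem, the leading form of $g$ is $\ell^l$ for a linear form $\ell$. Taking $l-2$ brackets with constant fields and subtracting a constant field, we get $\xi_{\ell^2}\in\fh$. This derivation is locally nilpotent and vanishes on a line, so it has no slice. Therefore no such $g$ exists, and $I_\p$ consists of constant fields. This contradicts $\dim I_\p=\infty$.
\end{proof}

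We fix such a derivation $\p$ and a $G$-conjugate $\p'$ with a different kernel, and keep the notation of Lemma~\ref{lem:two}. Since there is no slice, an element $a\in A$ of degree $j\ge1$ in $s$ has a nonconstant leading coefficient; otherwise a multiple of $\p^{j-1}a$ would be a slice. In particular, $\deg b\ge1$.

\subsection{Differential operators with values in $\fh$}
Let $C$ be a commutative algebra and $P$ a $C$-module. A $\kk$-linear map $\Phi\colon C\to P$ is a \emph{differential operator} of order at most $n$ if all its $(n+1)$-fold commutators with multiplications by elements of $C$ vanish. Such operators extend uniquely to localizations.

We call a subalgebra $C\subset A$ \emph{admissible} if there is a nonzero differential operator $C\to\VF(X)$ with image in $\fh$. Note that composing a differential operator with $\ad\xi$, where $\xi\in\VF(X)$, raises its order by at most one.

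\begin{prop}\label{prop:start}
The algebra $\fh$ contains $\beta\p$ for some nonconstant $\beta\in\kk(f)$. Moreover, $\kk[u]$ is admissible for some nonconstant $u\in\kk[f]$.
\end{prop}

\begin{proof}
Grade $\Der\kk(f)[s]$ by giving weight $j$ to $s^j(\alpha\p_f+\beta s\p_s)$, where $\alpha,\beta\in\kk(f)$. The conjugates of $\p$ have unbounded weights. Otherwise a power of $\ad\p$ would kill $I_\p$, and by conjugation so would a power of $\ad\p'$. For each generator $a$ of $A$, the space $I_\p(a)$ would then lie in some $\ker\p^N\cap\ker\p'^N$. By Lemma~\ref{lem:two}(c), $I_\p$ would be finite-dimensional.

Let $\eta$ be a conjugate of $\p$ with top component $s^j(\alpha\p_f+\beta s\p_s)$, where $j\ge1$. Its kernel differs from $\kk[f]$, since locally nilpotent $\kk(f)$-derivations of $\kk(f)[s]$ have weight $-1$. So $\eta$ kills an element of $A$ with leading term $cs^l$, where $l\ge1$ and $c\in\kk[f]$ is nonconstant. This gives
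\[
\alpha c'+l\beta c=0.
\]
Hence $\alpha\ne0$, and the rational function $\beta$ has degree $\deg\alpha-1$. Since $\alpha s^j$ is the leading term of $\eta(f)\in A$, we have $\alpha\in\kk[f]$, and $\deg\alpha\ge j/e$ by \eqref{eq:norm}. For large $j$, the element $(\ad\p)^{j+1}\eta=(j+1)!\,\beta\p$ proves the first assertion. In particular, $M=\{m\in\kk(f)\mid m\p\in\fh\}$ has dimension at least two.

The elements of $\fh$ of weight at most zero act on $\kk(f)\p\cong\kk(f)$ through $\ad$. They yield a Lie algebra $\mathfrak a$ of operators of order at most one that preserve $M$. The operator defined by $(\ad\p)^j\eta$ has leading coefficient $j!\alpha$. So we can choose $a_1,a_2,a_3\in\mathfrak a$ whose leading coefficients $\alpha_1,\alpha_2,\alpha_3$ are polynomials of distinct positive degrees. Following Razmyslov \cite{Raz94}, consider
\[
S=\sum_{\sigma\in S_3}{\rm sgn}(\sigma)\ad a_{\sigma(1)}\ad a_{\sigma(2)}\ad a_{\sigma(3)},
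\]
acting on $\kk(f)\p_f\oplus\kk(f)$. A nonzero alternating trilinear differential expression in the $\alpha_i$ involves at least $0+1+2$ derivatives. Thus $S$ kills $\kk(f)$, and acts on leading coefficients as multiplication by a constant multiple $u$ of the Wronskian of $\alpha_1,\alpha_2,\alpha_3$. Evaluation at $1,f,f^2$ shows that the constant is $-2$. So $u\in\kk[f]$ has degree $\sum\deg\alpha_i-3>0$, and
\[
S(\alpha\p_f+\gamma)=u\alpha\p_f+\Xi(\alpha)\qquad(\alpha,\gamma\in\kk(f))
\]
for a differential operator $\Xi$ on $\kk(f)$.

For a polynomial $p$, the element $Sp(S)a_1$ of $\mathfrak a$ equals $up(u)\alpha_1\p_f+\Xi(p(u)\alpha_1)$. Since $\dim M\ge2$, there is $m\in M$ not killed by the first order operator $Sa_1$. Then
\[
p(u)\longmapsto\bigl(up(u)\alpha_1m'+\Xi(p(u)\alpha_1)m\bigr)\p
\]
is a nonzero differential operator on $\kk[u]$ with image in $\fh$.
\end{proof}

The linear parts of the elements of $\fh$ vanishing at a smooth point $q$ form the \emph{linear isotropy algebra} of $\fh$ at $q$.

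\begin{cor}\label{cor:prime}
At a general point $q$, the linear isotropy algebra contains $\fsl(T_qX)$. Every nonzero ideal of $\fh$ has rank two, is infinite-dimensional, and has zero centralizer in $\fh$.
\end{cor}

\begin{proof}
The linear part of $(\beta-\beta(q))\p$ is nilpotent, with image $\kk\p(q)$. By conjugation, there is also a nilpotent linear part with image $\kk\p'(q)$. These two generate $\fsl(T_qX)$. The values at $q$ of a nonzero ideal form a subspace invariant under the isotropy algebra. So the ideal has rank two and is infinite-dimensional. Its centralizer is an ideal of dimension at most two, hence is zero.
\end{proof}

The next lemma is in the spirit of the compatible pairs of Kaliman and Kutzschebauch \cite{KK08}, with differential operators in place of modules.

\begin{lem}\label{lem:prod}
If $C_1$ and $C_2$ are admissible, then so is the algebra $C_1C_2$ they generate.
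\end{lem}

\begin{proof}
Let $\Phi_1,\Phi_2$ be the corresponding operators. By Corollary~\ref{cor:prime}, $\Phi_1(C_1)$ does not commute with the ideal generated by $\Phi_2(C_2)$. After composing $\Phi_2$ with suitable operators $\ad\xi$, $\xi\in\fh$, we may therefore assume that
\[
\Psi\colon C_1\otimes C_2\to\VF(X),\qquad\Psi(a_1\otimes a_2)=[\Phi_1(a_1),\Phi_2(a_2)],
\]
is nonzero. It has bounded order in each variable. The commutator operations commute with each other, so $\Psi$ is a differential operator over $C_1\otimes C_2$.

Let $J$ be the kernel of $C_1\otimes C_2\to C_1C_2$. It annihilates $\VF(X)$, so $[\Psi,c]=\Psi\circ c$ for $c\in J$. Hence $\Psi$ vanishes on a power of $J$. Take the largest $l\ge0$ with $\Psi(J^l)\ne0$, and $t\in J^l$ with $\Psi(t)\ne0$. The map $a\mapsto\Psi(at)$ vanishes on $J$. It induces a nonzero differential operator on $C_1C_2$ with image in $\fh$.
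\end{proof}

\subsection{The cyclic quotient}
The group $G$ permutes the admissible subalgebras. So $\kk[v]$ is admissible for some nonconstant $v\in\kk[g]$, and $\kk[u,v]$ is admissible by Lemma~\ref{lem:prod}. Since $A$ is a finite $\kk[u,v]$-module, there is a maximal admissible subalgebra $B\supset\kk[u,v]$. By Lemma~\ref{lem:prod} it contains all admissible subalgebras. In particular, it is $G$-invariant.

Fix a nonzero differential operator $\Phi\colon B\to\VF(X)$ with image in $\fh$. The normalization of $B$ lies in $A$. If $c\ne0$ belongs to the conductor, the operator $a\mapsto\Phi(ca)$ shows that the normalization is admissible. Thus $B$ is normal.

Put $F=\Frac B$ and $Y=\Spec B$, and let $\pi\colon X\to Y$ be the induced finite $G$-equivariant morphism. Lemma~\ref{lem:two} applies to $Y$ as well as to $X$. Hence every proper closed invariant subset of either surface is finite. In particular, $\pi$ is \'etale outside a finite set.

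\begin{prop}\label{prop:quot}
The centralizer $\Gamma$ of $\fh$ in $\Aut(X)$ is finite cyclic and acts freely outside a finite set. We have $B=A^\Gamma$ and $\VF(Y)=\VF(X)^\Gamma$.
\end{prop}

\begin{proof}
The kernel of $\p$ on $B$ is $\kk[w]$ for a polynomial $w=w(f)$. We may choose $s$ in $F$; then $F=\kk(w,s)$ and $K=\kk(f,s)$. Thus $B\otimes_{\kk[w]}\kk[f]$ embeds in $A$, and the finite morphism $X\to Y\times_{\AA^1}\AA^1$ is surjective.

Let $c_1$ be a critical point of $w(f)$, and let $c=w(c_1)$. Every component of $\{w=c\}\subset Y$ is the image of a curve in $\{f=c_1\}\subset X$. Since $\pi$ is \'etale at the generic point of that curve, the component has multiplicity at least two in the divisor of $w-c$. A general orbit of $\p'$ lies in $Y_{\rm reg}$, and $w$ restricts to a nonconstant polynomial $p(t)$ on it. All roots of $p-c$ are multiple, so they account for at least $(\deg p)/2$ roots of $p'$, counted with multiplicity. This can happen for at most one $c$.

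Thus $w(f)$ has at most one critical value. After affine changes of $w$ and $f$, it follows that $w=f^d$. So $K/F$ is Galois with cyclic group $\Gamma_0$. This group preserves $A$, the integral closure of $B$ in $K$. It commutes with $\fh$, since derivations of $F$ extend uniquely to $K$. As $\pi$ is \'etale outside a finite set and $X$ is normal, $\Gamma_0$ acts freely outside that set and $\VF(Y)=\VF(X)^{\Gamma_0}$.

Suppose that $\gamma\in\Gamma\setminus\Gamma_0$. Choose a smooth point $q$ and $a\in B$ with $\pi(\gamma q)\ne\pi(q)$ and $\Phi(a)(q)\ne0$. Choose $a_1\in B$ that agrees with $a$ to high order at $\pi(q)$ and vanishes to high order at $\pi(\gamma q)$. Then the $\gamma$-invariant field $\Phi(a_1)$ vanishes at $\gamma q$ but not at $q$, which is absurd.
\end{proof}

\subsection{A criterion for finite codimension}
We use Bernstein's theorem that a holonomic $\cD$-module on a smooth variety has finite-dimensional de Rham cohomology; see \cite[Theorem~3.2.3]{HTT08}, which applies over $\kk$ by the Lefschetz principle. We need two special cases. If $\mathcal H$ is a holonomic right module over the Weyl algebra of $\kk[u,v]$, then $\mathcal H/(\mathcal H\p_u+\mathcal H\p_v)$ is finite-dimensional. Also, the de Rham complex of a line bundle with a flat connection has finite-dimensional hypercohomology. For a related use of holonomicity, see \cite{ES10}.

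Let $P$ be a finitely generated torsion-free $B$-module with an action of $\fh$ satisfying $\xi(ap)=\xi(a)p+a\xi(p)$. For an $\fh$-invariant subspace $V\subset P$, let $\cM$ be the space of differential operators $B\to P$ with image in $V$. Let $V^\flat$ be the sum of their images. It is $\fh$-invariant.

\begin{prop}\label{prop:hol}
If no nonzero differential operator $P\otimes_BF\to F$ vanishes on $V^\flat$, then $\dim P/V<\infty$.
\end{prop}

\begin{proof}
The differential operators on $F$ form a left and right Ore domain $\cD$. Using a basis $e_1,\dots,e_r$ of $P\otimes F$, view the elements of $\cM$ as columns over $\cD$. By assumption, no nonzero row annihilates them all. So they span the whole column space over the skew field of fractions of $\cD$. Hence $e_i\Psi_i\in\cM\cD$ for some nonzero $\Psi_i\in\cD$. For every $\Theta\in\cD$ there is a nonzero $c\in B$ such that $\Theta\circ c$ preserves $B$: write $\Theta$ in terms of two elements of $\Der B$, with coefficients on the right, and clear denominators. So we may assume that $e_i\Psi_i\in\cM$.

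The symbol of an operator $B\to P$ of order at most $j$ lies in the finitely generated $B$-module $E_j=\Hom_B(\Sym^j\Omega^1_B,P)$. Let $\Sigma_j\subset E_j$ consist of the symbols of the elements of $\cM$ of order at most $j$. The space $\cM$ is stable under right composition with $B$ and $\Der B$, and under commutators with $\fh$. So $\Sigma_j$ is an $\fh$-invariant $B$-submodule, and
\[
Q=\bigoplus_j(E_j/\Sigma_j)\otimes_BF
\]
is a graded $\Sym_F(\Der F)$-module generated in degree zero.

The annihilator of $Q$ is $\fh$-invariant and contains the product of the symbols of the $\Psi_i$. So it has a nonzero component, of degree $j$ say. The fibre of this component at a general point is invariant under the linear isotropy algebra. By Corollary~\ref{cor:prime}, the component is all of $\Sym^j_F(\Der F)$. Hence $E_j/\Sigma_j$ is a torsion module. Its annihilator $\mathfrak c\subset B$ is a nonzero $\fh$-invariant ideal, so its zero set is finite.

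Let $\cN$ be the space of differential operators $\kk[u,v]\to P$. It is a finitely generated right module over the Weyl algebra of $\kk[u,v]$, with ${\rm gr}\,\cN=P[\lambda,\mu]$ for the order filtration. Let $\cN'$ be the submodule of operators with image in $V$. It contains the restrictions of the elements of $\cM$. Since $\mathfrak cE_j\subset\Sigma_j$, we get
\[
\mathfrak c\,\bigl(\lambda\xi(u)+\mu\xi(v)\bigr)^jP[\lambda,\mu]\subset{\rm gr}\,\cN'\qquad\text{for all }\xi\in\Der B.
\]
Thus ${\rm gr}(\cN/\cN')$ is a quotient, over $\kk[u,v,\lambda,\mu]$, of a finitely generated $B[\lambda,\mu]$-module whose support, away from finitely many points of $Y$, lies in
\[
\{(q,\lambda,\mu)\in Y_{\rm reg}\times\AA^2\mid\lambda\,d_qu+\mu\,d_qv=0\}.
\]
The morphism $(u,v)\colon Y\to\AA^2$ is finite. Its differential therefore has rank two outside a curve, and is nonzero outside a finite set. So this support has dimension at most two, and $\cN/\cN'$ is holonomic. By Bernstein's theorem, $\cN/(\cN'+\cN\p_u+\cN\p_v)$ is finite-dimensional. Evaluation at $1$ maps this space onto $P/V$.
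\end{proof}

\subsection{The canonical class}
The first half of the next proof is a version of the classical argument in Lie's classification of primitive algebras of vector fields in two variables.

\begin{lem}\label{lem:can}
If a nonzero differential operator $\Theta\colon\Der K\to K$ vanishes on a nonzero ideal $I$ of $\fh$, then the canonical class of $X$ has finite order.
\end{lem}

\begin{proof}
Let $\dv_\omega$ be the divergence with respect to $\omega=df\wedge ds$. We claim that the vectors $(\xi,\dv_\omega\xi)$, $\xi\in I^{(1)}$, do not span $\Der K\oplus K$ over $K$.

Suppose they do, and let $q$ be a general point. Then some element of $I^{(1)}$ vanishes at $q$ and has a linear part with nonzero trace. So the linear isotropy algebra of $\fh$ is $\fgl_2$. A field whose linear part is the identity is formally linearizable. Hence there are formal coordinates at $q$ in which $\fh$ contains $\varepsilon=x\p_x+y\p_y$.

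Write $\Der\kk[[x,y]]=\prod_{j\ge-1}W_j$, where $W_j$ is the $j$-eigenspace of $\ad\varepsilon$. The closures of $\fh$ and $I$ are the products of their homogeneous components. The closure of $\fh$ contains $W_{-1}$ and $W_0$. The components $I_j$ of the closure of $I$ are all nonzero, because $\dim I=\infty$ and we can differentiate. Thus $I_{-1}=W_{-1}$. For $j\ge0$ we have $W_j=S_j\oplus R_j$, where $S_j$ consists of divergence-free fields and $R_j=\kk[x,y]_j\,\varepsilon$. These are nonisomorphic simple $\fsl_2$-modules. Neither $[\p_x,S_{j+1}]$ nor $[\p_x,R_{j+1}]$ lies in $R_j$. Hence $S_j\subset I_j$ for all $j\ge0$.

Since $I^{(1)}$ is not divergence-free in these coordinates, some element of $I$ has nonconstant divergence. Differentiating a homogeneous component of it, we find $I_1\not\subset S_1$. So $x\varepsilon\in I_1$. For divergence-free $\xi$, the field $[\xi,x\varepsilon]$ has divergence $3\xi(x)$. It follows that $I_j=W_j$ for all $j$. Thus $\Theta$, which is regular at $q$, kills all formal vector fields at $q$. This contradiction proves the claim.

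By Corollary~\ref{cor:prime}, $I^{(1)}$ has rank two. So there is a rational $1$-form $\theta$ such that $\Div\xi:=\dv_\omega\xi+\theta(\xi)$ vanishes on $I^{(1)}$. We have
\[
\Div[\xi,\eta]=\xi(\Div\eta)-\eta(\Div\xi)-d\theta(\xi,\eta).
\]
Taking $\xi,\eta\in I^{(1)}$ gives $d\theta=0$. Taking $\xi\in\fh$ and $\eta\in I^{(1)}$ then gives $\Div\xi\in\kk$. For $\beta$ as in Proposition~\ref{prop:start} we have $\Div(\beta\p)=\beta\Div\p$, so $\theta(\p)=\Div\p=0$. Since $\theta$ is closed, $\theta=a\,df$ with $a\in\kk(f)$.

The same argument applies to $\p'$ and the corresponding $2$-form $\omega'=R\omega$, $R\in K^*$. It gives $\Div\p'=0$ and $\theta-dR/R=a_1dg$ with $a_1\in\kk(g)$. Taking the trace from $K$ to $\kk(f,g)$, we obtain
\[
e\,(a\,df-a_1dg)=d\Nm(R)/\Nm(R).
\]
Specializing $g$ to a general constant shows that $ea=r'/r$ for some $r\in\kk(f)^*$. The rational pluricanonical form $\varpi=r\omega^{\otimes e}$ satisfies $L_\xi\varpi=e\Div(\xi)\varpi$. It is therefore invariant under the flows of $\p$ and $\p'$. By Lemma~\ref{lem:two}(b), its divisor is zero.
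\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
The assertions on $A^*$ and $\Gamma$ follow from Lemma~\ref{lem:two} and Proposition~\ref{prop:quot}. Let $I$ be a nonzero ideal of $\fh$. We show that it has finite codimension in $\fv(X)^\Gamma$. By Corollary~\ref{cor:prime}, after composing $\Phi$ with $\ad\xi$ for a suitable $\xi\in I^{(1)}$, we may assume that $\Phi(B)\subset I^{(1)}$.

Suppose that the canonical class has infinite order. Take $P=\VF(Y)$ and $V=I$. Then $V^\flat$ is a nonzero ideal of $\fh$. Differential operators over $F$ extend to $K$, so by Lemma~\ref{lem:can} the hypothesis of Proposition~\ref{prop:hol} holds. Thus $I$ has finite codimension in $\VF(Y)=\fv(X)^\Gamma$.

Suppose now that the canonical class has finite order. Since $A^*=\kk^*$, automorphisms of $X$ multiply $\varpi$ by constants. So $\fh\subset\fv(X)^\Gamma$, the ideal $I^{(1)}$ is divergence-free, and $\dv$ descends to $Y$. It defines a flat connection on the line bundle $\Lambda^2T$ over $Y_{\rm reg}$, whose de Rham complex is
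\[
\Lambda^2T\xrightarrow{\ H\ }T\xrightarrow{\ \dv\ }\cO,\qquad H(\xi\wedge\eta)=[\xi,\eta]+\dv(\xi)\eta-\dv(\eta)\xi.
\]
Indeed, in formal coordinates in which $\dv$ is the usual divergence, $H(a\p_x\wedge\p_y)=a_x\p_y-a_y\p_x$. Let $P$ be the module of sections of $\Lambda^2T$ over $Y_{\rm reg}$. The first cohomology of the complex of global sections embeds in the first hypercohomology. So $H(P)$ has finite codimension among the divergence-free fields on $Y$, and hence in $\fv(X)^\Gamma$.

The map $H$ commutes with $\fh$, so $V=H^{-1}(I)$ is $\fh$-invariant. Since $I^{(1)}$ has rank two, there is $\xi\in I^{(1)}$ for which the differential operator $a\mapsto\xi\wedge\Phi(a)$ is nonzero. Its image lies in $V$, because $H(\xi\wedge\Phi(a))=[\xi,\Phi(a)]$. As $P$ has rank one and $\cD$ is a domain, Proposition~\ref{prop:hol} gives $\dim P/V<\infty$. Thus $I\supset H(V)$ has finite codimension in $\fv(X)^\Gamma$.

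By Convention~\ref{conv}, all assertions except finite generation are now proved for arbitrary locally finite generators. Finitely many of the generators generate a subalgebra $\fh_1$ that is not weakly locally finite. Its centralizer in $\Aut(X)$ is finite. After adding finitely many generators, we may assume that this centralizer is $\Gamma$. Then $\fh_1$ has finite codimension in $\fv(X)^\Gamma$, hence in $\fh$. So $\fh$ is finitely generated.
\end{proof}

\subsection{The affine plane}
Every algebraic subgroup of $\Aut(\AA^2)$ is conjugate to a group of affine or of triangular automorphisms, and every finite subgroup is linearizable; see \cite{Kam79}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
If $\fh$ is not weakly locally finite, apply Theorem~\ref{thm:surf} and diagonalize $\Gamma$. Since $\Gamma$ acts freely outside the origin, it is one of the groups $\Gamma_{d,a}$. This is case (c).

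Let $\fh$ be weakly locally finite. Each finitely generated subalgebra lies in the Lie algebra of an algebraic subgroup of $\Aut(\AA^2)$, so it is conjugate to an algebra of triangular or of affine vector fields. If all these subalgebras are solvable, their derived lengths are at most three. Then $\fh$ is solvable, and (a) holds by \cite[Theorem~1.2]{Zai26}. Otherwise, all sufficiently large finitely generated subalgebras are conjugate to subalgebras of $\kk^2\rtimes\fgl_2$. So $\dim\fh\le6$, and $\fh$ itself is conjugate to such a subalgebra. By the Levi--Malcev theorem we may assume that it contains $\fsl_2$, and (b) follows.

It remains to see that the cases exclude each other. The algebras in (a) are solvable, those in (b) are not, and both consist of locally finite derivations. An algebra as in (c) contains a field $p(y)\p_x+q(x)\p_y$ with $i=\deg p\ge2$ and $j=\deg q\ge2$. Give $x$ and $y$ the weights $i+1$ and $j+1$. After rescaling the variables, the top component of this field is $y^i\p_x+x^j\p_y$. It has positive weight $ij-1$ and is not locally nilpotent, since its iterates on $x$ are nonzero polynomials with nonnegative integer coefficients. So the field is not locally finite.
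\end{proof}

\begin{exas}\label{exas}
1. Fix coprime $d,a$ and $N\ge2$. Let $\fh$ be generated by the $\Gamma_{d,a}$-invariant derivations among $y^i\p_x$ and $x^j\p_y$ with $i,j\ge N$. By the last paragraph of the preceding proof, $\fh$ is not weakly locally finite. An automorphism commuting with $\fh$ fixes $x^d$ and $y^d$, which are ratios of generators. So it is diagonal, and it then lies in $\Gamma_{d,a}$. Thus $\fh$ has finite codimension in $\VF^{\rm c}(\AA^2)^{\Gamma_{d,a}}$. All its elements vanish to order at least $N$ at the origin, so this codimension tends to infinity with $N$.

2. On $\AA^3$, the locally nilpotent derivations $\p_x$, $\p_z$, $x\p_y$ and $zy\p_x$ generate
\[
\bigl((\kk^2\rtimes\fsl_2)\otimes\kk[z]\bigr)\rtimes\kk\p_z.
\]
This algebra is not weakly locally finite, and its centralizer in $\Aut(\AA^3)$ is trivial. Yet it has infinite codimension in $\VF^{\rm c}(\AA^3)$, and it has a nonzero abelian ideal. So Theorem~\ref{thm:surf} does not extend to dimension three.
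\end{exas}

\begin{thebibliography}{CDR26}

\bibitem[AA26]{AA26} R.~B.~Andrist and I.~Arzhantsev, \emph{Infinite transitivity and polynomial vector fields}, arXiv:2605.20480.

\bibitem[AZ25]{AZ25} I.~Arzhantsev and M.~Zaidenberg, \emph{Borel subalgebras of Lie algebras of vector fields}, arXiv:2510.17223.

\bibitem[Bel26]{Bel26} M.~A.~Belabbas, \emph{Rigidity for Lie algebras of locally finite derivations}, arXiv:2608.12567.

\bibitem[BB23]{BB23} J.~Bell and L.~Buzaglo, \emph{Maximal dimensional subalgebras of general Cartan type Lie algebras}, arXiv:2311.06001.

\bibitem[BI26]{BI26} L.~Buzaglo and C.~Ingalls, \emph{Lie subalgebras of vector fields on curves}, arXiv:2606.21748.

\bibitem[CDR26]{CDR26} M.~Chitayat, D.~Daigle and A.~Regeta, \emph{Locally finite sets of derivations}, arXiv:2606.08677.

\bibitem[ES10]{ES10} P.~Etingof and T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, Geom. Funct. Anal. 20 (2010), 958--987.

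\bibitem[Fre17]{Fre17} G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem[GS64]{GS64} V.~Guillemin and S.~Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964), 16--47.

\bibitem[HTT08]{HTT08} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Kac85]{Kac85} V.~G.~Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in: Infinite dimensional groups with applications, Springer, 1985, 167--216.

\bibitem[KK08]{KK08} S.~Kaliman and F.~Kutzschebauch, \emph{Criteria for the density property of complex manifolds}, Invent. Math. 172 (2008), 71--87.

\bibitem[Kam79]{Kam79} T.~Kambayashi, \emph{Automorphism group of a polynomial ring and algebraic group action on an affine space}, J. Algebra 60 (1979), 439--451.

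\bibitem[KL13]{KL13} F.~Kutzschebauch and M.~Leuenberger, \emph{Lie algebra generated by locally nilpotent derivations on Danielewski surfaces}, arXiv:1311.1075.

\bibitem[PZ26]{PZ26} A.~Perepechko and M.~Zaidenberg, \emph{Solvability and nilpotence of ind-groups via tangent curves}, arXiv:2610.35418.

\bibitem[Raz94]{Raz94} Yu.~P.~Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem[Zai26]{Zai26} M.~Zaidenberg, \emph{Locally finite solvable Lie algebras of derivations}, arXiv:2604.02864.

\end{thebibliography}
\end{document}
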